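\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The density of surface states inside the bulk spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of surface states of a random Schr\"odinger operator is defined as a distribution, and Kostrykin and Schrader asked whether it is a measure. We consider the lattice model, with the potential supported on a sublattice of any dimension and codimension. For bounded independent couplings with a H\"older continuous law, of any sign and strength, we prove that the density of surface states is a locally integrable function in the interior of the bulk spectrum, and that it is locally bounded away from the van Hove energies. The integrated density of surface states is therefore of locally bounded variation, except possibly at the two band edges. The proof rests on a bound for the averaged Green function which is uniform in the momentum. We obtain it by showing that a wave on a random surface is very unlikely to avoid radiating into the bulk.
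\end{abstract}

\section{Introduction}

\begin{flushright}
\emph{\dots it is difficult to control the smoothness of $N_s(\lambda)$ since it may oscillate rapidly\dots}\\
V.~Kostrykin and R.~Schrader~\cite{KS01}
\end{flushright}

The main results of this paper are a regularity theorem for the density of surface states, Theorem~\ref{T:Main}, and a uniform bound on the averaged Green function, Theorem~\ref{T:Green}. Both follow from the observability estimate in Proposition~\ref{P:Obs}.

Let $d_1,d_2\geq1$ and $d=d_1+d_2$. Let $H_0$ be the adjacency operator on $\ell_2(\Z^d)$, whose spectrum $[-2d,2d]$ we call the bulk spectrum. Write $\iota:\ell_2(\Z^{d_1})\to\ell_2(\Z^d)$ for the inclusion of the surface $\Z^{d_1}\times\{0\}$. Given a bounded ergodic random field $V=\{V_x\}_{x\in\Z^{d_1}}$, acting by multiplication, put
\[
H=H_0+\iota V\iota^*.
\]
The potential occupies a set of density zero, so the usual density of states cannot see it. One normalises by surface area instead, which leads to the \emph{density of surface states}
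\begin{equation}\label{eq:nus}
\nu_s(f)=\sum_{y\in\Z^{d_2}}\E\big\langle\delta_{(0,y)},(f(H)-f(H_0))\delta_{(0,y)}\big\rangle,\qquad f\in C_c^\infty(\R).
\end{equation}
Its primitive vanishing near $-\infty$ is the \emph{integrated} density of surface states $N_s$.

Outside the bulk spectrum the term $f(H_0)$ disappears and $\nu_s$ is a positive measure. Its behaviour there has been studied in detail, see for example~\cite{KK,KW}. Inside the bulk spectrum, \eqref{eq:nus} is the difference of two divergent sums and positivity is lost. Englisch, Kirsch, Schr\"oder and Simon~\cite{EKSS88,EKSS90}, who introduced the notion for interfaces, obtained a distribution of order at most three. Chahrour~\cite{Ch99} lowered the order for the model above. Kostrykin and Schrader~\cite{KS00,KS01} then proved that $N_s$ is a function, locally integrable in the continuum and bounded on the lattice. They asked whether $N_s$ is of locally bounded variation, that is, whether $\nu_s$ is a measure~\cite[Section~1]{KS01}. The problem is repeated in the survey of Kirsch and Metzger~\cite{KM}. We will address it for the following potentials.

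\begin{defn}\label{D:Reg}
An ergodic field $V$ is \emph{regular} if there are $M,K<\infty$ and $0<\alpha\leq1$ such that almost surely $|V_0|\leq M$ and
\[
\Pb\big(V_0\in I\;\big|\;V_x,\ x\neq0\big)\leq K|I|^\alpha\qquad\text{for all intervals }I\subseteq\R.
\]
\end{defn}

Bounded i.i.d.\ couplings with a H\"older continuous law are regular, whether or not the law has a density. So is the sum of such a field and an independent bounded ergodic field. Write $\Cc(n)=\{2n-4j:0\leq j\leq n\}$ for the van Hove energies of $\Z^n$.

\begin{thm}\label{T:Main}
Let $V$ be regular. On $(-2d,2d)$ the distribution $\nu_s$ is a locally integrable function, which is locally bounded on $(-2d,2d)\setminus\Cc(d)$. In particular, $\nu_s$ is a signed Radon measure on $\R\setminus\{\pm2d\}$, and $N_s$ is of locally bounded variation there.
\end{thm}

Thus, inside the bulk spectrum, $N_s$ is improved from a bounded measurable function to a locally absolutely continuous one, locally Lipschitz away from finitely many points. No assumption is made on the sign or size of $V$, or on $d_1$ and $d_2$. The theorem does not answer the question of Kostrykin and Schrader in all of its generality. It leaves open whether the variation is finite at the two energies $\pm2d$, and it covers neither irregular fields, such as Bernoulli couplings, nor the continuum model. See Remark~\ref{R:Limits}.

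The obstacle to be overcome consists of the waves which graze the surface. Let $G_z=\iota^*(H-z)^{-1}\iota$, and define the averaged Green function
\[
\Gb(p,z)=\sum_{x\in\Z^{d_1}}\E\langle\delta_0,G_z\delta_x\rangle e^{ip\cdot x},\qquad p\in\T^{d_1},\quad\Im z>0.
\]
In Lemma~\ref{L:Formula} we express $\nu_s$ through an integral of $\Gb$ against a weight which is singular at the grazing momenta. For $d_2=1$ this weight has an inverse square root singularity. Conservation of flux allows $\Gb$ to have another one, and their product just fails to be integrable. For $V=0$ the function $\Gb$ does have this singularity. We show that randomness removes it.

\begin{thm}\label{T:Green}
Let $V$ be regular and let $I\subset(-2d,2d)$ be compact. Then
\[
\sup\big\{|\Gb(p,z)|:p\in\T^{d_1},\ \Re z\in I,\ \Im z>0\big\}<\infty.
\]
\end{thm}

Averaging over a single coupling, as in the Wegner estimate, controls individual matrix elements of $G_z$ but not their sum over $x$. Our argument is of a different kind. If $\Gb$ is large, there is a large wave on the surface which sends comparatively little flux into the bulk. Such a wave nearly solves the Schr\"odinger equation and also nearly vanishes on an open set of momenta. This is an overdetermined system, and solving it forces a fixed proportion of the couplings under the wave to be finely tuned.

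The closest earlier work on the absence of surface waves inside the band is that of Jak\v{s}i\'c and Last~\cite{JL00,JL01}. They proved in particular that, for the half-space model with couplings having densities, the spectrum there is almost surely purely absolutely continuous. The reduction to the surface used below is standard, see for example~\cite{JM}. Our proof also uses a construction of Tur\'an type~\cite{Turan} and Landau's method of counting eigenvalues of time and frequency limiting operators by their trace~\cite{Landau}. The underlying principle, that a tall random matrix is far from having a kernel, is familiar from~\cite{RV}.

The paper is organised as follows. Section~\ref{S:Prelim} relates $\nu_s$ to $\Gb$. Section~\ref{S:Over} contains a finite-dimensional lemma on overdetermined systems, which is turned into an observability estimate in Section~\ref{S:Obs}. The two theorems are proved in Sections~\ref{S:Green} and~\ref{S:Main}.

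\section{Preliminaries}\label{S:Prelim}

\subsection{Notation}
Tori carry their normalised Haar measure, and $\langle x\rangle=(1+|x|^2)^{1/2}$. If $m$ is a function on $\T^{d_1}$ with summable Fourier coefficients, $m(D)$ is the convolution operator on $\Z^{d_1}$ with $m(D)e^{ip\cdot x}=m(p)e^{ip\cdot x}$. We call $m$ \emph{admissible with constant $C_0$} if it is real and even and the kernel of $m(D)$ is bounded by $C_0\exp(-|x|^{1/2}/C_0)$. In that case $m(D)$ is real and symmetric, and acts on functions of polynomial growth.

Real even functions in the Gevrey class of order two are admissible. This class contains cut-off functions adapted to any compact set and any neighbourhood of it, and it is stable under multiplication by analytic functions.

For functions on $\Z^{d_1}$ we use the norm
\[
\|\psi\|_*=\sup_x\langle x\rangle^{-d_1-1}|\psi(x)|,
\]
and for a pair of functions we take the larger of the two norms. The constants $c,C>0$ may change from line to line.

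\subsection{The density of surface states}
\begin{lem}\label{L:Distr}
The series \eqref{eq:nus} converges absolutely and defines a compactly supported distribution. If $F(z)=\nu_s((\,\cdot-z)^{-1})$, then $\pi^{-1}\Im F(\,\cdot+i\eta)\to\nu_s$ in the sense of distributions as $\eta\downarrow0$.
\end{lem}
\begin{proof}
If $U$ is $e^{itH}$ or $e^{itH_0}$, stationarity gives
\[
\sum_y\E\|\iota^*U\delta_{(0,y)}\|^2=\sum_{x,y}\E|\langle\delta_{(0,0)},U\delta_{(-x,y)}\rangle|^2=1.
\]
By Duhamel's formula and the Cauchy--Schwarz inequality,
\[
\sum_y\E\big|\langle\delta_{(0,y)},(e^{itH}-e^{itH_0})\delta_{(0,y)}\rangle\big|\leq M|t|.
\]
Hence for $f(\lambda)=\int\hat f(t)e^{it\lambda}dt$ the series is dominated by $M\int|t\hat f(t)|\,dt$. It depends only on the restriction of $f$ to $[-2d-M,2d+M]$. Finally, $\pi^{-1}\Im F(\,\cdot+i\eta)$ is the convolution of $\nu_s$ with the Poisson kernel.
\end{proof}

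By the ergodic theorem, \eqref{eq:nus} agrees on polynomials with the thermodynamic limit used in~\cite{KS01}. The two compactly supported distributions therefore coincide.

\subsection{The free Green function}
For $j=1,2$ let $e_j(p)=2\sum_{i=1}^{d_j}\cos p_i$. Let $n_1$ be the density of the law of $e_1$. It is integrable, and bounded outside any neighbourhood of $\Cc(d_1)$. For $\Im w>0$ put
\[
g(w)=\int_{\T^{d_2}}\frac{dq}{e_2(q)-w},\qquad a(w)=\frac1{g(w)},
\]
so that $\Im g>0$ and $\Im a<0$. We recall the following classical facts, see for example~\cite{IJ}. The function $g$ continues analytically across $\R\setminus\Cc(d_2)$. Near $w_0\in\Cc(d_2)$,
\begin{equation}\label{eq:branch}
g(w)=h_1(w)+h_2(w)(w-w_0)^{\frac{d_2}2-1}\times\begin{cases}1,&d_2\text{ odd},\\ \log(w-w_0),&d_2\text{ even},\end{cases}
\end{equation}
where $h_1,h_2$ are holomorphic, and $h_2(w_0)\neq0$ if $d_2\leq2$.

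On the real axis, $\Im g/\pi$ is a convolution power of the arcsine density, so $\Im g>0$ on $(-2d_2,2d_2)$. For real $w$ with $|w|\geq2d_2$ the integrand defining $g$ has a fixed sign. Hence $g$ has no zeros on the real axis, and $a$ too continues analytically across $\R\setminus\Cc(d_2)$.

\begin{lem}\label{L:Free}
Let $\Phi(s)=1+|s|^{-1}\log^{-2}(2+|s|^{-1})$, which is locally integrable on $\R$.
\begin{enumerate}
\item On bounded subsets of the upper half-plane, $a$ is bounded and
\[
|a'(w)|\leq C\sum_{w_0\in\Cc(d_2)}\Phi(\Re w-w_0).
\]
\item There is a finite real measure $\vartheta$ on $[-2d_2,2d_2]$, with bounded density outside any neighbourhood of $\Cc(d_2)$, such that
\[
\frac{g'(w)}{g(w)}=\int\frac{d\vartheta(s)}{s-w}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Only the behaviour near a point $w_0\in\Cc(d_2)$ is in question. By \eqref{eq:branch}, $a$ is bounded there. Moreover $a'=-g'/g^2$ is $O(|w-w_0|^{-1/2})$ if $d_2\neq2$, and $O(|w-w_0|^{-1}\log^{-2}|w-w_0|)$ if $d_2=2$. Both bounds decrease with $|w-w_0|$ near $w_0$, which gives (1).

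Let $\theta(s)=\pi^{-1}\arg g(s+i0)\in[0,1]$. It equals $0$ to the left and $1$ to the right of $[-2d_2,2d_2]$. We claim that $\theta$ has bounded variation. For $d_2=1$ it is a step function, since $g(w)=-(w^2-4)^{-1/2}$. For $d_2\geq3$ the function $g'/g$ is locally integrable. For $d_2=2$ write $g=h_2\cdot(\log(w-w_0)+h)$ with $h$ holomorphic. Since $s-w_0$ is real,
\[
\pi\theta'(s)=\frac1{s-w_0}\Im\frac1{\log(s-w_0+i0)+h(s)}+O(1)=O(\Phi(s-w_0)).
\]
This proves the claim. Differentiating the Herglotz representation of $\log g$ gives $g'/g=\int\theta(s)(s-w)^{-2}ds$, and (2) follows with $\vartheta=d\theta$.
\end{proof}

\subsection{Reduction to the surface}
The operator $\iota^*(H_0-z)^{-1}\iota$ is the Fourier multiplier with symbol $g(z-e_1(p))$. With $A_z(p)=a(z-e_1(p))$, the resolvent identity gives
\begin{equation}\label{eq:Schur}
G_z=(A_z(D)+V)^{-1},\qquad\Im z>0.
\end{equation}
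For fixed $z$ the kernel of $G_z$ decays exponentially, with deterministic constants, by the Combes--Thomas estimate. Thus $\E G_z$ is the Fourier multiplier with symbol $\Gb(\cdot,z)$.

\begin{lem}\label{L:Formula}
For $\Im z>0$,
\[
F(z)=-\int_\R\frac{(\vartheta*n_1)(s)}{s-z}\,ds-\int_{\T^{d_1}}\Gb(p,z)\,a'(z-e_1(p))\,dp.
\]
\end{lem}
\begin{proof}
Write $R_0=(H_0-z)^{-1}$ and $A=A_z(D)$. Then $(H-z)^{-1}-R_0=-R_0\iota T\iota^*R_0$, where $T=V-VG_zV=A-AG_zA$ by \eqref{eq:Schur}. The operator $\E T$ has symbol $A_z-A_z^2\Gb$, and $\iota^*R_0^2\iota$ has symbol $g'(z-e_1(p))$. Evaluating $a$, $g$ and their derivatives at $z-e_1(p)$, we find
\[
F(z)=-\int(a-a^2\Gb)g'\,dp=-\int\frac{g'}g\,dp-\int\Gb\,a'\,dp.
\]
Now apply Lemma~\ref{L:Free}(2) to the first integral.
\end{proof}

\section{Overdetermined random systems}\label{S:Over}

From now on $V$ is regular. The following lemma is the only place where the bound on the conditional laws is used. It concerns $n$ equations $f_x=V_xu_x$ in fewer than $n$ unknowns.

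\begin{lem}\label{L:Tall}
Let $S\subset\Z^{d_1}$ have $n\geq1$ elements, and let $Y\subseteq\R^S\times\R^S$ be a deterministic linear subspace of dimension at most $n-k$, where $k\geq0$. Let $0<\sigma<1$. The probability that there exists $(u,f)\in Y$ with
\begin{equation}\label{eq:tall}
\tfrac12\leq|u_x|\leq3,\qquad|f_x-V_xu_x|\leq\sigma,\qquad x\in S,
\end{equation}
is at most $(Cn)^n\sigma^{\alpha k/2}$, where $C$ depends only on $M,K,\alpha$.
\end{lem}
\begin{proof}
Label the points of $S$ by $1,\dots,n$, and regard $u_i$, $f_i$ and $r_i=f_i-V_iu_i$ as linear functionals on $Y$. Define quadratic forms on $Y$ by
\[
Q_0=\sum_i(u_i^2+f_i^2),\qquad Q_i=Q_{i-1}+\sigma^{-2}r_i^2.
\]
Let $\|\cdot\|_i$ be the norm on $Y^*$ dual to $Q_{i-1}$. Taking determinants relative to $Q_0$, we have $\det Q_i=(1+\sigma^{-2}\|r_i\|_i^2)\det Q_{i-1}$. Since $Q_n\leq(2+M^2)\sigma^{-2}Q_0$, it follows that
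\begin{equation}\label{eq:det}
\prod_{i=1}^n\sigma^{-2}\|r_i\|_i^2\leq\det Q_n\leq\big((2+M^2)\sigma^{-2}\big)^{n-k}.
\end{equation}
Let $v_i\in\R$ minimise $v\mapsto\|f_i-vu_i\|_i$, with $v_i=0$ if $u_i$ vanishes on $Y$. Then $v_i$ is a measurable function of $V_1,\dots,V_{i-1}$, and by Pythagoras' theorem
\[
\|r_i\|_i\geq|V_i-v_i|\,\|u_i\|_i.
\]

Suppose that $y\in Y$ satisfies \eqref{eq:tall}. Then $Q_{i-1}(y)\leq Q_n(y)\leq Cn$ and $|u_i(y)|\geq\frac12$, so that $\|u_i\|_i^2\geq(Cn)^{-1}$. Inserting this in \eqref{eq:det} gives
\[
\prod_{i=1}^n|V_i-v_i|\leq(Cn)^{n/2}\sigma^k.
\]
On the other hand, Definition~\ref{D:Reg} implies $\E\big(|V_i-v_i|^{-\alpha/2}\mid V_1,\dots,V_{i-1}\big)\leq C$. Hence $\E\prod_i|V_i-v_i|^{-\alpha/2}\leq C^n$, and Markov's inequality concludes the proof.
\end{proof}

\section{An observability estimate}\label{S:Obs}

Let $b,\chi,m$ be admissible with constant $C_0$. Assume that $0\leq b,\chi\leq1$, that $b=1$ on a ball of radius $r\in(0,1]$, and that
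\begin{equation}\label{eq:gamma}
\int(1-\chi)\,dp\leq\frac\gamma{16},\qquad\text{where }\gamma=\int b\,dp.
\end{equation}
Consider the operator
\[
\Dc\psi=\big(b(D)\psi,\ m(D)\psi+\chi(D)(V\psi)\big).
\]
In the application, the first component measures radiation into the bulk. The second is the Schr\"odinger equation with the grazing momenta cut out. Condition \eqref{eq:gamma} says that we gain more equations from the former than we lose from the latter.

\begin{prop}\label{P:Obs}
For every $\kappa\in(0,1)$ there is a random variable $X\geq1$ such that, almost surely,
\begin{equation}\label{eq:obs}
|\psi(0)|\leq\kappa\|\psi\|_*+X\|\Dc\psi\|_*
\end{equation}
for all real $\psi$ with $\|\psi\|_*<\infty$. All moments of $X$ are finite, with bounds depending only on $\kappa,r,\gamma,C_0,d_1,M,K,\alpha$.
\end{prop}
\begin{proof}
All constants in this proof depend only on the listed quantities. For sufficiently small $\eps>0$ we will construct an event $\mathcal F_\eps$ with
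\begin{equation}\label{eq:prob}
\Pb(\mathcal F_\eps)\leq\eps^{c\log\log(1/\eps)},
\end{equation}
which occurs whenever there is a real function $\psi$ satisfying
\begin{equation}\label{eq:bad}
\|\psi\|_*\leq1,\qquad|\psi(0)|\geq\kappa,\qquad\|\Dc\psi\|_*\leq\eps.
\end{equation}
This suffices. Indeed, fix a large $j_0$ and let $X$ be the least $2^j$, $j\geq j_0$, for which $\mathcal F_{2^{-j}}$ does not occur. Its moments are finite by \eqref{eq:prob}. If $\|\psi\|_*=1$, then either $|\psi(0)|<\kappa$ or $X\|\Dc\psi\|_*>1\geq|\psi(0)|$, which proves \eqref{eq:obs}.

Set
\[
L=\log\frac1\eps,\qquad R=\lceil L^3\rceil,\qquad J=\lceil(\log L)^2\rceil,\qquad n_0=\lceil(\log L)^3\rceil,\qquad\rho=\eps^{\frac1{J+1}}.
\]
As $\eps\to0$, the number $1/\rho$ exceeds every fixed power of $L$, and $e^{-c\sqrt R}$ is smaller than every fixed power of $\eps$. For $0\leq j\leq J$ let $B_j=\{x:|x|_\infty\leq(j+1)R\}$ and $t_j=\rho^{j+1}$. Note that $|B_J|\leq L^C$ and $t_J=\eps$. Given $\psi$ as in \eqref{eq:bad}, consider the increasing sets
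\[
S_j=\{x\in B_j:|\psi(x)|\geq t_j\}.
\]
For small $\eps$ we have $0\in S_0$.

\medskip\noindent\emph{Step 1: the set $S_0$ has more than $n_0$ points.}
Suppose not. Let $O$ be a ball of radius $r$ on which $b=1$. Choose $\varphi_0:\Z^{d_1}\to\mathbb C$ with $\varphi_0(0)=1$ and $|\varphi_0(x)|\leq Ce^{-c|x|^{1/2}}$, whose Fourier transform is supported in the concentric ball of radius $r/2$. Put $\tau=r/(2n_0)$ and
\[
\varphi(x)=\varphi_0(x)\prod_{y\in S_0\setminus\{0\}}\frac{1-\exp\big(i\tau|y|^{-2}\,y\cdot(x-y)\big)}{1-e^{-i\tau}}.
\]
Then $\varphi(0)=1$, $\varphi$ vanishes on $S_0\setminus\{0\}$, and $|\varphi|\leq(4/\tau)^{n_0}|\varphi_0|$. Each factor shifts frequencies by at most $\tau$, so the Fourier transform of $\varphi$ is supported in $O$. Therefore $\langle\varphi,\psi\rangle=\langle\varphi,b(D)\psi\rangle$. We split the left-hand side into the term $x=0$, the sum over $B_0\setminus S_0$, and the sum over the complement of $B_0$. This gives
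\[
\kappa\leq C(4/\tau)^{n_0}\big(\eps+\rho+e^{-c\sqrt R}\big).
\]
The right-hand side tends to zero with $\eps$, because $n_0\log(4/\tau)=o(L/(J+1))$. This is a contradiction.

\medskip\noindent\emph{Step 2: choice of a level.}
Let $\beta=\gamma/16$. For small $\eps$ we have $(1+\beta)^J>|B_J|$, so there is $j<J$ with $|S_{j+1}|\leq(1+\beta)|S_j|$. Write
\[
S=S_j,\qquad S'=S_{j+1}\setminus S_j,\qquad n=|S|>n_0,
\]
so that $|S'|\leq\beta n$. Decompose $\psi=u+u'+u''$, where $u=1_S\psi$ and $u'=1_{S'}\psi$, and put $f=Vu$.

On $B_{j+1}$ we have $|u''|<t_{j+1}=\rho t_j$, and the complement of $B_{j+1}$ lies at distance at least $R$ from $S$. Since $\eps\leq\rho t_j$, admissibility shows that $b(D)u''$, $m(D)u''$ and $\chi(D)(Vu'')$ are bounded on $S$ by $L^C\rho t_j$. By \eqref{eq:bad}, so is $\Dc\psi$.

Let $b_S,m_S,\chi_S$ be the compressions of $b(D),m(D),\chi(D)$ to $\R^S$, and define
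\[
W_1=1_Sb(D)\R^{S'},\qquad W_2=1_Sm(D)\R^{S'}+1_S\chi(D)\R^{S'}.
\]
These subspaces of $\R^S$ have dimensions at most $\beta n$ and $2\beta n$. Because $u'$ and $Vu'$ lie in $\R^{S'}$, we have shown that, in the Euclidean norm,
\begin{equation}\label{eq:approx}
\operatorname{dist}(b_Su,W_1)+\operatorname{dist}(m_Su+\chi_Sf,W_2)\leq L^C\rho t_j.
\end{equation}

\medskip\noindent\emph{Step 3: counting dimensions.}
The symmetric matrix $b_S$ satisfies $0\leq b_S\leq1$ and has trace $\gamma n$, whatever the shape of $S$. Its spectral subspace $P_1$ for $[\gamma/2,1]$ therefore has dimension at least $\gamma n/2$. Similarly, $1-\chi_S\geq0$ has trace at most $\gamma n/16$, so the spectral subspace $P_2$ of $\chi_S$ for $[1/2,1]$ has dimension at least $(1-\gamma/8)n$. Define
\[
Z=\big\{(b_S\xi+m_S\zeta,\ \chi_S\zeta):\xi\in P_1\cap W_1^\perp,\ \zeta\in P_2\cap W_2^\perp\big\}\subseteq\R^S\times\R^S.
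\]
For such $\xi,\zeta$ we have $|\chi_S\zeta|\geq|\zeta|/2$, $|b_S\xi|\geq\gamma|\xi|/2$ and $|m_S\zeta|\leq C|\zeta|$. Hence
\begin{equation}\label{eq:lower}
|\xi|+|\zeta|\leq C\,|(b_S\xi+m_S\zeta,\ \chi_S\zeta)|.
\end{equation}
In particular,
\[
\dim Z\geq\Big(\frac\gamma2-\beta\Big)n+\Big(1-\frac\gamma8-2\beta\Big)n=n+\frac{3\gamma}{16}n,
\qquad\text{so}\qquad\dim Z^\perp\leq n-\frac{3\gamma}{16}n.
\]
The inner product of $(u,f)$ with $(b_S\xi+m_S\zeta,\chi_S\zeta)$ equals $\langle\xi,b_Su\rangle+\langle\zeta,m_Su+\chi_Sf\rangle$. So \eqref{eq:approx} and \eqref{eq:lower} give
\begin{equation}\label{eq:near}
\operatorname{dist}\big((u,f),Z^\perp\big)\leq L^C\rho t_j.
\end{equation}
Observe that $Z$ is determined by $S$ and $S'$, and does not otherwise depend on $V$ or $\psi$.

\medskip\noindent\emph{Step 4: the union bound.}
For $x\in S$ choose $l_x\in\Z$ with $2^{l_x}\leq|u_x|<2^{l_x+1}$. Since $\eps\leq t_j\leq|u_x|\leq L^C$, each $l_x$ lies in a fixed set of at most $3L$ integers, and $2^{l_x}>t_j/2$. Let $Y$ be the image of $Z^\perp$ under the linear map which multiplies both coordinates at $x$ by $2^{-l_x}$. Apply this map to the orthogonal projection of $(u,f)$ onto $Z^\perp$. By \eqref{eq:near}, we obtain $(\tilde u,\tilde f)\in Y$ with
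\[
\tfrac12\leq|\tilde u_x|\leq3,\qquad|\tilde f_x-V_x\tilde u_x|\leq L^C\rho\leq\rho^{1/2},\qquad x\in S.
\]
Thus the event of Lemma~\ref{L:Tall} occurs for $Y$, with $\sigma=\rho^{1/2}$ and $k=3\gamma n/16$.

Let $\mathcal F_\eps$ be the union of these events over all disjoint $S,S'\subseteq B_J$ with $|S|>n_0$ and $|S'|\leq\beta|S|$, and over all choices of $(l_x)_{x\in S}$ in the set above. For $|S|=n$ there are at most $L^{Cn}$ choices, and $n\leq L^C$. Therefore
\[
\Pb(\mathcal F_\eps)\leq\sum_{n>n_0}\big(L^C\rho^{3\alpha\gamma/64}\big)^n\leq\rho^{cn_0}=\eps^{cn_0/(J+1)}\leq\eps^{c'\log L},
\]
which is \eqref{eq:prob}.
\end{proof}

\section{The averaged Green function}\label{S:Green}

\begin{proof}[Proof of Theorem~\ref{T:Green}]
The function $\Gb(\cdot,z)$ is the continuous symbol of $\E G_z$, so $|\Gb|\leq1/\Im z$. By compactness it is enough to fix $E_0\in(-2d,2d)$ and to prove the bound for $z$ in a small half-disc $U=\{z:|z-E_0|<\delta,\ \Im z>0\}$. Write $\Gamma_z=-\Im A_z\geq0$.

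We first choose the multipliers. Since $|E_0|<2d_1+2d_2$, there is $p_0$ with
\[
E_0-e_1(p_0)\in(-2d_2,2d_2)\setminus\Cc(d_2).
\]
At this point $a$ is analytic and $\Im a<0$. We can therefore find an admissible $0\leq b\leq1$, equal to $1$ near $\pm p_0$, such that $\Gamma_z\geq c$ on the support of $b$ for all $z\in U$, provided that $\delta$ is small.

The set of grazing momenta $\{p:E_0-e_1(p)\in\Cc(d_2)\}$ is compact, symmetric and of measure zero. Choose an even Gevrey function $0\leq\chi\leq1$ of order two which vanishes near this set and satisfies \eqref{eq:gamma}. After decreasing $\delta$, the functions $\Re A_z$, $z\in U$, extend holomorphically to a fixed complex neighbourhood of the support of $\chi$, with a uniform bound. Hence
\[
m_z=\chi\Re A_z
\]
is admissible with a constant independent of $z\in U$. Let $\Dc_z$ be the operator of Section~\ref{S:Obs} built from $b,\chi,m_z$. Apply Proposition~\ref{P:Obs} with
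\[
\kappa=\frac1{4C_1},\qquad C_1=\sum_x\langle x\rangle^{-d_1-1}.
\]
This gives random variables $X_z$ with $\sup_{z\in U}\E X_z^2<\infty$. As $\Dc_z$ is real, we may apply \eqref{eq:obs} to real and imaginary parts. For complex $\psi$ we obtain
\begin{equation}\label{eq:complex}
|\psi(0)|\leq2\kappa\|\psi\|_*+2X_z\|\Dc_z\psi\|_*.
\end{equation}

Now fix $z\in U$ and $p\in\T^{d_1}$, and put
\[
\psi(x)=\sum_{x'}\langle\delta_x,G_z\delta_{x'}\rangle e^{ip\cdot x'}.
\]
This function is bounded by a deterministic constant depending on $z$, and $\E\psi(0)=\Gb(p,z)$. By \eqref{eq:Schur},
\begin{equation}\label{eq:wave}
(A_z(D)+V)\psi=e^{ip\cdot x}.
\end{equation}
The field $e^{-ip\cdot x}\psi(x)$ is stationary. Hence $\Psi:=\E|\psi(x)|$ is finite and independent of $x$, and the covariance of $\psi$ is translation invariant. Let $\mu$ be its spectral measure, so that for every multiplier $h$ with summable kernel
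\[
\E\big[\overline{\psi(x)}\,h(D)\psi(x)\big]=\int h\,d\mu,\qquad\E|h(D)\psi(x)|^2=\int|h|^2d\mu.
\]
Multiply \eqref{eq:wave} at $x=0$ by $\overline{\psi(0)}$, and take the imaginary part of the expectation. This gives the flux identity
\begin{equation}\label{eq:flux}
\int\Gamma_z\,d\mu=\Im\Gb(p,z)\leq\Psi.
\end{equation}

By \eqref{eq:wave}, we also have
\[
\Dc_z\psi=\big(b(D)\psi,\ \chi(p)e^{ip\cdot x}+i(\chi\Gamma_z)(D)\psi\big).
\]
Since $b^2+\chi^2\Gamma_z^2\leq C\Gamma_z$ uniformly in $z\in U$, it follows from \eqref{eq:flux} that both components have second moment at most $C(1+\Psi)$ at every $x$. Bounding the supremum in $\|\cdot\|_*$ by a sum, we get
\[
\E\|\Dc_z\psi\|_*^2\leq C(1+\Psi),\qquad\E\|\psi\|_*\leq C_1\Psi.
\]
Take expectations in \eqref{eq:complex} and use the Cauchy--Schwarz inequality:
\[
\Psi\leq\tfrac12\Psi+C(1+\Psi)^{1/2}.
\]
Here $C$ is independent of $p$ and of $z\in U$. As $\Psi$ is finite, we conclude that $|\Gb(p,z)|\leq\Psi\leq C$.
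\end{proof}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Main}

Let $I\subset(-2d,2d)$ be a compact interval, and denote the second integral in Lemma~\ref{L:Formula} by $F_2(z)$. By Theorem~\ref{T:Green} and Lemma~\ref{L:Free}(1),
\[
|F_2(E+i\eta)|\leq C_IW(E),\qquad E\in I,\quad0<\eta\leq1,
\]
where
\[
W(E)=\sum_{w_0\in\Cc(d_2)}\int\Phi(E-s-w_0)\,n_1(s)\,ds.
\]
The function $W$ is locally integrable, since $\Phi$ is and $n_1$ is a compactly supported probability density. Letting $\eta\downarrow0$ in Lemmas~\ref{L:Distr} and~\ref{L:Formula}, we find
\[
\Big|\nu_s(f)+\int f\cdot(\vartheta*n_1)\,dE\Big|\leq C_I\int|f|\,W\,dE
\]
for all test functions $f$ supported in the interior of $I$. Hence $\nu_s$ is a function there, with
\[
|\nu_s|\leq|\vartheta|*n_1+C_IW\in L_1(I).
\]

Next, $\Cc(d)=\Cc(d_1)+\Cc(d_2)$. So if $\operatorname{dist}(E,\Cc(d))\geq2\delta$, every $s$ satisfies $\operatorname{dist}(s,\Cc(d_1))\geq\delta$ or $\operatorname{dist}(E-s,\Cc(d_2))\geq\delta$. In the first region $n_1$ is bounded. In the second, $\Phi(E-s-w_0)$ and the density of $|\vartheta|$ at $E-s$ are bounded. Thus $W$ and $|\vartheta|*n_1$ are locally bounded outside $\Cc(d)$.

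Finally, if $f\geq0$ is supported outside $[-2d,2d]$, then $f(H_0)=0$ and $\nu_s(f)\geq0$. So $\nu_s$ is a positive Radon measure on the complement of the bulk spectrum. This completes the proof. \qed

\begin{rem}\label{R:Limits}
Each of the restrictions mentioned in the introduction enters at a definite point. As $E_0\to\pm2d$, the set of momenta which radiate into the bulk shrinks to a point. Then $\gamma\to0$, and the constants in Proposition~\ref{P:Obs} grow too quickly to decide whether $|\nu_s|$ is integrable up to the band edges. Lemma~\ref{L:Tall} is false for laws with atoms, so Bernoulli couplings need another argument. Lastly, Section~\ref{S:Obs} uses that each coupling enters through a rank one operator, which fails for alloy-type potentials in the continuum.
\end{rem}

\end{document}
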